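\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\DeclareMathOperator{\Zg}{Zg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\im}{im}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}

\title{The Ziegler spectrum of the stable homotopy category}
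\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the space of indecomposable pure-injective spectra. Its irreducible components turn out to be its $p$-local parts, and it has no isolated points. Moreover, every open set meeting the $p$-local part contains a closed copy of the Ziegler spectrum of every countable $\Fp$-algebra. It follows that there are nonzero pure-injective spectra without indecomposable summands, and that the first-order theory of spectra is undecidable.

Freyd's generating hypothesis at $p$ says that the suspensions of the $p$-complete sphere are dense in the $p$-local part. We prove this statement with the sphere replaced by an indecomposable spectrum of finite type over $\Z_p$, which can be chosen to agree with the $p$-complete sphere through any given degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

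\section{Introduction}

The Ziegler spectrum of a ring is a topological space whose points are the indecomposable pure-injective modules \cite{Zie84}. It governs both the model theory of modules and the structure of the category of coherent functors; see \cite{Pre09}. For abelian groups everything is known. Kaplansky classified the pure-injective groups \cite{Kap54}, the Ziegler spectrum is countable with a dense set of isolated points, and the first-order theory is decidable by a theorem of Szmielew \cite{Szm55}.

Krause carried these notions over to compactly generated triangulated categories, in order to study smashing localizations \cite{Kra00,Kra02}. The Ziegler spectrum has since been described for several derived categories \cite{GP05,ALPP17}. Much less is known in the motivating example, the homotopy category $\Sp$ of spectra.

\begin{question}\label{question}
What are the irreducible components and the isolated points of $\Zg(\Sp)$? Is there a nonempty open subset whose points admit a classification like Kaplansky's?
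\end{question}

We have not seen this recorded as a formal problem, and we know of no earlier answer. Christensen and Strickland characterized the pure-injective spectra as the retracts of products of Brown--Comenetz duals of finite spectra \cite{CS98}. Krause and Reichenbach studied the endofinite spectra \cite{KR01}. The points attached to homological primes are the Morava $K$-theories \cite{BC21}; see \cite{BW25} for the relation with the Ziegler topology. In another direction, Baues and Drozd showed that classifying stable homotopy types of finite type becomes a wild problem once the range of degrees is large enough \cite{BD01,Dro10}. This suggests that some closed subsets of $\Zg(\Sp)$ are complicated, but it says nothing about a given open subset. For instance, a wild finite-dimensional algebra still has a dense set of isolated points.

Question~\ref{question} also bears on Freyd's generating hypothesis \cite{Fre66}, which predicts that stable homotopy is faithful on finite spectra. At a prime $p$, this says that the suspensions of the single point $S^\wedge_p$ are dense among the $p$-local points. A motivic analogue was recently shown to fail by Ma and Xu \cite{MX26}. One may therefore wonder whether any point has this property.

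\subsection*{Main results}

Write $\Zg_p$ for the set of $p$-local points of $\Zg(\Sp)$. The first part of Question~\ref{question} is answered by Theorem~\ref{thm-components}.

\begin{theorem}
The irreducible components of $\Zg(\Sp)$ are the sets $\Zg_p$. Any two of them meet exactly in the suspensions of $H\Q$. No point of $\Zg(\Sp)$ is isolated.
\end{theorem}

The second part has a strongly negative answer, given in Theorem~\ref{thm-universal}.

\begin{theorem}
Let $U$ be an open subset of $\Zg(\Sp)$ which meets $\Zg_p$, and let $R$ be a countable $\Fp$-algebra. Then $U$ contains a closed subset of $\Zg(\Sp)$ homeomorphic to $\Zg(R)$.
\end{theorem}

Countability cannot be dropped, because $\Zg(\Sp)$ has a countable basis. We deduce that the theorems of Kaplansky and Szmielew both fail for spectra; see Corollaries~\ref{cor-super} and~\ref{cor-undecidable}.

\begin{corollary}
Every nonzero coherent functor on $\Sp$ is nonzero on some pure-injective spectrum without indecomposable summands. The first-order theory of spectra is undecidable.
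\end{corollary}

We do not decide the generating hypothesis. We do show, in Theorem~\ref{thm-faithful}, that it holds for indecomposable spectra arbitrarily close to the sphere.

\begin{theorem}
For every $N$ there is an indecomposable pure-injective spectrum $E$, with homotopy groups finitely generated over $\Z_p$, such that $\tau_{\le N}E\simeq\tau_{\le N}S^\wedge_p$ and $E_*$ is faithful on finite $p$-local spectra.
\end{theorem}

The proofs rest on two observations. A coherent functor sees only a Postnikov section of a spectrum. On the other hand, the mod $p$ cohomology of a nonzero $p$-complete Postnikov section grows without bound, which leaves room to prescribe the later $k$-invariants. The idea of reading a $k$-invariant as a matrix problem comes from \cite{BD01,Dro10}. Our way of transporting the topology is modelled on Prest's treatment of interpretation functors \cite[\S18.2]{Pre09}.

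\section{Preliminaries}

This section gathers what we need about purity and coherent functors. The basic sources are \cite{CS98}, \cite{Kra00}, \cite{Kra02} and \cite{Pre09}. We write $[X,Y]$ for the group of maps in $\Sp$.

\subsection{Pure-injective spectra}

\begin{recollection}\label{rec-adams}
For a spectrum $E$, let $\hat E$ be the restriction of $[-,E]$ to finite spectra. By \cite{Ada71}, every cohomological functor on finite spectra has the form $\hat E$, and every natural map $\hat E\to\hat E'$ is induced by a map $E\to E'$. In particular, $\hat E\cong\hat E'$ implies $E\simeq E'$.
\end{recollection}

\begin{recollection}\label{rec-pinj}
A spectrum $E$ is \emph{pure-injective} if every map $E\to E'$ for which $\hat E\to\hat E'$ is a monomorphism has a retraction. We use the following facts.
\begin{enumerate}
\item $E$ is pure-injective if and only if, for every set $I$, the summation map $E^{(I)}\to E$ extends to $E^I$.
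\item A pure-injective spectrum is indecomposable if and only if its endomorphism ring is local.
\item The Brown--Comenetz dual $IZ$ of any spectrum $Z$ is pure-injective.
\end{enumerate}
See \cite[\S1]{Kra00} for (1) and (2), and \cite[Proposition 1.6]{CS98} for (3). Statements (1) and (2) also hold for modules over a ring \cite[\S4.3]{Pre09}.
\end{recollection}

\subsection{Coherent functors}

\begin{recollection}\label{rec-coherent}
A functor $\Sp\to\mathrm{Ab}$ is \emph{coherent} if it is the cokernel of a map $[B,-]\to[A,-]$ with $A$ and $B$ finite. By rotating a triangle, these are exactly the functors
\[
F_f\coloneqq\im\bigl(f^*\colon[B,-]\to[A,-]\bigr)
\]
for maps $f\colon A\to B$ of finite spectra. They are closed under kernels and cokernels. The value $F(E)$ depends only on $\hat E$, and it commutes with products and filtered colimits of the functors $\hat E$.

A full subcategory of $\Sp$ is \emph{definable} if it consists of the spectra killed by some set of coherent functors. The \emph{Ziegler spectrum} $\Zg(\Sp)$ is the set of isomorphism classes of indecomposable pure-injective spectra. Its closed sets are those of the form $\D\cap\Zg(\Sp)$ with $\D$ definable, and the sets
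\[
(F)\coloneqq\{E\in\Zg(\Sp)\mid F(E)\ne0\}
\]
form a basis of open sets \cite{Kra02}.
\end{recollection}

\begin{recollection}\label{rec-restriction}
Let $\D$ be definable. We call a functor $\D\to\mathrm{Ab}$ \emph{coherent} if it is the restriction of a coherent functor. By \cite[Theorem 12.10]{Pre11} and Recollection~\ref{rec-adams}, these functors and all natural transformations between them form the Serre quotient of the category of coherent functors by those vanishing on $\D$. This has three consequences.
\begin{enumerate}
\item Kernels, images and cokernels of natural transformations between coherent functors on $\D$ are coherent.
\item The objects of $\D$ on which such a transformation is zero, or injective, or bijective, form a definable subcategory of $\Sp$.
\item For $A$ finite, every coherent subfunctor of $[A,-]|_{\D}$ is the restriction of $F_f$ for some map $f\colon A\to B$ of finite spectra.
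\end{enumerate}
\end{recollection}

\begin{recollection}\label{rec-modules}
Let $\Mod R$ be the category of left modules over a ring $R$. The space $\Zg(R)$ is defined as above, with finitely presented modules in place of finite spectra. If a point lies in the closure of $C\subseteq\Zg(R)$, then it is a summand of a reduced product
\[
\varinjlim_{S\in\mathcal F}\ \prod_{i\in S}M_i
\]
of modules $M_i\in C$, for some filter $\mathcal F$ on the index set. Indeed, the pure submodules of such reduced products form a definable class; see \cite[\S\S3.3--3.4]{Pre09}.
\end{recollection}

\subsection{Postnikov sections}

\begin{lemma}\label{lem-truncation}
Let $F$ be a coherent functor on $\Sp$.
\begin{enumerate}
\item There is an integer $d(F)$ such that $F(E)\to F(\tau_{\le m}E)$ is bijective for all $E$ and all $m\ge d(F)$.
\item The functor $F\circ\tau_{\le m}$ is coherent for every $m$.
\end{enumerate}
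\end{lemma}

\begin{proof}
It is enough to treat $F=[A,-]$ with $A$ a finite CW spectrum. For (1), take $d(F)=\dim A$. For (2), write $A^k$ for the $k$-skeleton. By connectivity we have
\[
[A^{m+1},E]\twoheadrightarrow[A^{m+1},\tau_{\le m}E]\hookrightarrow[A^m,\tau_{\le m}E]\cong[A^m,E],
\]
and the second group is $[A,\tau_{\le m}E]$. Hence $F\circ\tau_{\le m}\cong F_f$ for the inclusion $f\colon A^m\to A^{m+1}$.
\end{proof}

\section{Short spectra}

In this section we show that a nonzero $p$-complete Postnikov section can be made indecomposable by adding one homotopy group in a high degree.

\begin{notation}
Fix a prime $p$. We write $H$ for $H\Fp$, we write $H_*$ and $H^*$ for mod $p$ homology and cohomology, and $\A$ for the Steenrod algebra. For an $\Fp$-vector space $W$ we identify $[X,\Sigma^nHW]$ with $\Hom(H_nX,W)$.
\end{notation}

\begin{definition}
A spectrum $Y$ is \emph{short} if $\bigoplus_i\pi_iY$ is a finitely generated $\Z_p$-module. It is \emph{short torsion} if this group is a finite $p$-group.
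\end{definition}

\begin{lemma}\label{lem-compact}
If each $\pi_iE$ is a finitely generated $\Z_p$-module, then $E$ is pure-injective.
\end{lemma}

\begin{proof}
Group homomorphisms between finitely generated $\Z_p$-modules are $p$-adically continuous, and these groups are closed under kernels, cokernels and extensions. Thus $\hat E$ takes values in profinite groups and continuous maps. Its Pontryagin dual is a homology theory on finite spectra, so it is represented by a spectrum $Z$. Dualizing again gives $\hat E\cong\widehat{IZ}$, and hence $E\simeq IZ$.
\end{proof}

\begin{lemma}\label{lem-detect}
For a map $f\colon A\to B$ of finite spectra, the following are equivalent.
\begin{enumerate}
\item $F_f$ is nonzero on some $p$-local spectrum.
\item The $p$-localization of $f$ is nonzero.
\item $F_f$ is nonzero on some short torsion spectrum.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the implication from (2) to (3) needs an argument. The group $[A,B]$ is finitely generated, so (2) gives $k$ with $f\notin p^k[A,B]$. The composite $A\to B\to B/p^k$ is then nonzero, and so $F_f(B/p^k)\ne0$. By Lemma~\ref{lem-truncation} we may replace $B/p^k$ by a Postnikov section, which is short torsion.
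\end{proof}

\begin{recollection}\label{rec-steenrod}
The algebra $\A$ is the union of finite sub-Hopf algebras $\A(m)$ and is free over each of them. Consequently every finitely presented graded $\A$-module has the form $\A\otimes_{\A(m)}L$ with $L$ finite, and these modules are closed under kernels, cokernels and extensions \cite[Chapters 13 and 15]{Mar83}.

A short spectrum $Y$ is built by finitely many exact triangles from suspensions of $H\Z_p$, whose cohomology is $\A/\A\beta$. So $H^*Y$ is finitely presented; compare \cite{MR99}. If $Y\ne0$, then $H^*Y\ne0$ by the Hurewicz theorem.
\end{recollection}

\begin{lemma}\label{lem-growth}
If $M$ is a nonzero finitely presented graded $\A$-module, then $\dim M^n\to\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Write $M=\A\otimes_{\A(m)}L$. Its Poincar\'e series is the product of those of $L$ and $\A\otimes_{\A(m)}\Fp$, so we may assume $L=\Fp$. By Milnor's description of the dual of $\A$ \cite{Mil58}, the series is then coefficientwise at least that of the algebra on the polynomial generators $\xi_i$ and, for odd $p$, the exterior generators $\tau_i$, with $i>m+1$.

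Put $e=1$ if $p=2$, and $e=2p-2$ otherwise. The degrees of $\xi_i$ and $\xi_{i+1}$ have greatest common divisor $e$. The number of monomials of degree $ke$ in these two generators therefore tends to infinity with $k$. For odd $p$, each $\tau_i$ has degree $2p^i-1\equiv1\pmod e$, so products of distinct $\tau_i$ reach all residues modulo $e$.
\end{proof}

\begin{proposition}\label{prop-indecomposable}
Let $Y$ be a nonzero short spectrum. For all sufficiently large $n$ there is a spectrum $E$ with
\[
\tau_{\le n-2}E\simeq Y,\qquad\pi_{n-1}E\cong\Fp,\qquad\pi_iE=0\quad(i\ge n),
\]
whose endomorphism ring is local with residue field $\Fp$.
\end{proposition}

\begin{proof}
The group $\End(Y)/p$ embeds in $[Y,Y/p]$. The latter is finite, since $Y/p$ is built from finitely many suspensions of $H$. So there are nonzero idempotents $e_1,\dots,e_t\in\End(Y)$ such that every nonzero idempotent is congruent to one of them modulo $p$.

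Let $Y_i$ be the summand of $Y$ defined by $e_i$. The subspace $\{\theta\in H^nY\mid\theta e_i=0\}$ has codimension $\dim H^nY_i$, which tends to infinity by Lemma~\ref{lem-growth}. For large $n$, each of these $t$ subspaces has fewer than $|H^nY|/t$ elements. Hence there is a map $\theta\colon Y\to\Sigma^nH$ with $\theta e\ne0$ for every nonzero idempotent $e$. Take $n$ so large that also $Y=\tau_{\le n-2}Y$, and put $E=\fib(\theta)$. This spectrum has the required Postnikov section and homotopy groups.

Suppose that $E=E'\oplus E''$. We may assume $\pi_{n-1}E''=0$. Then $E''=\tau_{\le n-2}E''$, so the composite $E''\to E\to Y$ is a split monomorphism. It is killed by $\theta$, which forces $E''=0$. Thus $E$ is indecomposable, and $\End(E)$ is local by Lemma~\ref{lem-compact} and Recollection~\ref{rec-pinj}. This ring maps onto $\End(\pi_{n-1}E)=\Fp$, which is therefore its residue field.
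\end{proof}

\begin{corollary}\label{cor-common-point}
Let $F_1,\dots,F_s$ be coherent functors, each nonzero on some $p$-local spectrum. Then $(F_1)\cap\dots\cap(F_s)$ contains infinitely many short torsion spectra whose endomorphism rings have residue field $\Fp$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem-detect} there are short torsion spectra $Y_i$ with $F_i(Y_i)\ne0$. Apply Proposition~\ref{prop-indecomposable} to $Y=\bigoplus_iY_i$, with $n-2\ge d(F_i)$ for all $i$. The resulting spectrum $E$ is a point of $\Zg(\Sp)$, and $F_i(E)\cong F_i(Y)\ne0$. Different values of $n$ give different points.
\end{proof}

\section{Stalks and irreducible components}

The categories of $p$-local spectra are the stalks of $\Sp$ at the closed points of its Balmer spectrum. We now show that they account for the irreducible components of the Ziegler spectrum.

\begin{theorem}\label{thm-components}
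The irreducible components of $\Zg(\Sp)$ are the sets $\Zg_p$. For distinct primes $p$ and $\ell$ we have $\Zg_p\cap\Zg_\ell=\{\Sigma^nH\Q\mid n\in\Z\}$. Every nonempty open subset of $\Zg(\Sp)$ is infinite.
\end{theorem}

\begin{proof}
The set $\Zg_p$ is closed, because it is defined by asking that the other primes act bijectively on each $\pi_i$. Let $E$ be any point. The integers which map into the maximal ideal of $\End(E)$ form a prime ideal. It is contained in some $(p)$, and then $E$ is $p$-local. So the sets $\Zg_p$ cover $\Zg(\Sp)$. A point in two of them is rational. Rational spectra are graded $\Q$-vector spaces and are pure-injective by Recollection~\ref{rec-pinj}(1), so the intersections are as stated.

By Corollary~\ref{cor-common-point}, two basic open sets which meet $\Zg_p$ have infinitely many common points in $\Zg_p$. Hence $\Zg_p$ is irreducible, and nonempty open sets are infinite.

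Finally, the non-rational points of $\Zg_p$ are exactly the points $E$ of $\Zg(\Sp)$ with $\pi_*(E/p)\ne0$. They form a nonempty open set $U_p$, and the sets $U_p$ are pairwise disjoint. An irreducible set meets at most one of them, so it is contained in some $\Zg_p$. No $\Zg_p$ contains another, which finishes the proof.
\end{proof}

\begin{remark}
The first paragraph of the proof is the standard argument for modules over a commutative ring \cite{Zie84}. In a general tensor triangulated category, an indecomposable pure-injective object need not come from a stalk. It does so under the stronger hypothesis of geometric pure-injectivity, by \cite[Theorem 5.1]{GMS26}.
\end{remark}

\section{Module categories inside every open set}

The goal of this section is the following result.

\begin{theorem}\label{thm-universal}
Let $F$ be a coherent functor which is nonzero on some $p$-local spectrum, and let $R$ be a countable $\Fp$-algebra. There are a definable subcategory $\D\subseteq\Sp$ and a functor $V\colon\D\to\Mod R$ with the following properties.
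\begin{enumerate}
\item $F(E)\ne0$ for every nonzero $E\in\D$.
\item $V$ is full and essentially surjective, it reflects isomorphisms, and it is coherent as a functor to abelian groups.
\item An object $E\in\D$ is pure-injective if and only if $V(E)$ is.
\item $V$ induces a homeomorphism $\D\cap\Zg(\Sp)\to\Zg(R)$.
\end{enumerate}
In particular, $(F)$ contains a closed subset of $\Zg(\Sp)$ homeomorphic to $\Zg(R)$.
\end{theorem}

We will encode each generator of $R$ in one $k$-invariant of an infinite Postnikov tower. The proof comes after some preparation.

\subsection{A sequence of independent classes}

By Corollary~\ref{cor-common-point}, we can fix a short torsion spectrum $Y$ with $F(Y)\ne0$ such that $\Lambda\coloneqq\End(Y)$ is local with residue field $\Fp$. The ring $\Lambda$ is finite, so its maximal ideal $J$ is nilpotent. Fix also an integer $b\ge d(F)$ with $Y=\tau_{\le b}Y$.

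\begin{lemma}\label{lem-classes}
There are integers $b+2\le n_1<n_2<\cdots$ and classes $\theta_j,\theta'_j\in H^{n_j}Y$ such that, for each $j$,
\begin{enumerate}
\item $\theta_jJ=\theta'_jJ=0$;
\item $\theta_j$ and $\theta'_j$ are linearly independent modulo the $\A$-submodule $N_{j-1}$ generated by all $\theta_i,\theta'_i$ with $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $T=\{\theta\in H^*Y\mid\theta J=0\}$ is the kernel of an $\A$-linear map $H^*Y\to\bigoplus_JH^*Y$, so it is finitely presented. It is nonzero because $J$ is nilpotent. Fix $c$ with $T^c\ne0$. If the classes chosen so far have degree greater than $c$, then $T/N_{j-1}$ is nonzero and finitely presented. By Lemma~\ref{lem-growth} it has dimension at least two in all large degrees, so we can continue.
\end{proof}

\subsection{The ambient definable category}

\begin{notation}
For a spectrum $E$ we put
\[
E_0=\tau_{\le b}E,\qquad P(E)=[Y,E_0],\qquad V(E)=P(E)/P(E)J,
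\]
where $\Lambda$ acts on $P(E)$ by precomposition. The class of $u\in P(E)$ in $V(E)$ is written $\bar u$. For $j\ge1$ we put $E_j=\tau_{\le n_j-1}E$ and $W_j(E)=\pi_{n_j-1}E$.

Let $\D_0$ consist of the spectra $E$ such that $E_0$ is a coproduct of copies of $Y$, the groups $W_j(E)$ are killed by $p$, and all other homotopy groups above degree $b$ vanish.
\end{notation}

\begin{lemma}\label{lem-ambient}
The category $\D_0$ is definable. The functors $V$, $W_j$ and $E\mapsto H_n(E_j)$ are coherent on it.
\end{lemma}

\begin{proof}
Choose a CW structure on $Y$ with finite skeleta. Then $P(E)\cong[Y^{b+1},E_0]$, so $P$ is coherent by Lemma~\ref{lem-truncation}. Hence $P\otimes_\Lambda L$ is coherent for every finite left $\Lambda$-module $L$. This includes $V$.

We claim that $E_0$ is a coproduct of copies of $Y$ if and only if $P(E)$ is free and the evaluation maps $P(E)\otimes_\Lambda\pi_iY\to\pi_iE$ are bijective for all $i\le b$. The conditions are necessary because $P$ preserves coproducts. Conversely, a basis of $P(E)$ defines a map $Y^{(I)}\to E_0$, which induces the evaluation maps on homotopy groups. Since $J$ is nilpotent, $P(E)$ is free exactly when $P(E)\otimes_\Lambda J\to P(E)$ is injective. So $\D_0$ is definable by Recollection~\ref{rec-restriction}.

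The objects of $\D_0$ are uniformly bounded below. For a large finite skeleton $C$ of $H$, we therefore have $H_n(E_j)\cong\pi_n(C\wedge E_j)$ on $\D_0$. This functor is coherent by Spanier--Whitehead duality and Lemma~\ref{lem-truncation}.
\end{proof}

For $E\in\D_0$ and any spectrum $Z$, composition gives a bijection
\begin{equation}\label{eq-free}
[E_0,Z]\cong\Hom_\Lambda(P(E),[Y,Z]).
\end{equation}
Let $\theta\in H^nY$ satisfy $\theta J=0$. Then $u\mapsto\theta\otimes\bar u$ is a $\Lambda$-linear map
\[
P(E)\to H^nY\otimes V(E)=[Y,\Sigma^nHV(E)].
\]
By \eqref{eq-free} it corresponds to a map $\tilde\theta\colon E_0\to\Sigma^nHV(E)$, which is natural in $E$.

\subsection{Modules as Postnikov towers}

Let $R_\infty$ be the free associative algebra $\Fp\langle x_1,x_2,\dots\rangle$. Given an $R_\infty$-module $M$, choose a coproduct $X$ of copies of $Y$ and an identification $V(X)=M$. Define
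\begin{equation}\label{eq-model}
k_j=\tilde\theta'_j-x_j\tilde\theta_j\colon X\to\Sigma^{n_j}HM,\qquad
E(M)=\fib\Bigl(X\xrightarrow{(k_j)}\prod_{j\ge1}\Sigma^{n_j}HM\Bigr).
\end{equation}
Then $E(M)$ lies in $\D_0$. Its section $E(M)_0$ is $X$, and $E(M)_j$ is the fibre of $(k_1,\dots,k_j)$. Equivalently, $E(M)_j$ is the fibre of the restriction of $k_j$ to $E(M)_{j-1}$.

\begin{proposition}\label{prop-towers}
The spectra isomorphic to some $E(M)$ form a definable subcategory $\D_\infty$. On $\D_\infty$, the functor $V$ carries a natural $R_\infty$-module structure for which $V(E(M))=M$.
\end{proposition}

\begin{proof}
For $E\in\D_0$, let $\rho\colon E_{j-1}\to E_0$ be the truncation map, and let
\[
K_j\colon E_{j-1}\to\Sigma^{n_j}HW_j(E)
\]
be the $k$-invariant whose fibre is $E_j$. Let $\D_j$ consist of those $E\in\D_{j-1}$ for which
\begin{equation}\label{eq-condition}
K_j=a_j(\tilde\theta'_j-x_j\tilde\theta_j)\rho
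\end{equation}
for some isomorphism $a_j\colon V(E)\to W_j(E)$ and some endomorphism $x_j$ of $V(E)$. For such $E$ we define $k_j\colon E_0\to\Sigma^{n_j}HV(E)$ by the formula in \eqref{eq-model}. Taking fibres one at a time gives equivalences
\begin{equation}\label{eq-tower}
E_i\simeq\fib(k_1,\dots,k_i)\qquad(i\le j),
\end{equation}
compatible up to homotopy with the maps in the two towers.

We show by induction that $\D_j$ is definable, and that $a_j$ and $x_j$ are unique and natural. For $E\in\D_{j-1}$, the maps $\tilde\theta_j\rho$ and $\tilde\theta'_j\rho$ define a natural homomorphism
\[
q_j\colon H_{n_j}(E_{j-1})\to V(E)\oplus V(E).
\]
We claim that $q_j$ is surjective. By Lemma~\ref{lem-classes}(2) there are classes $h,h'\in H_{n_j}Y$, annihilated by $N_{j-1}$, on which $(\theta_j,\theta'_j)$ takes the values $(1,0)$ and $(0,1)$. Let $u\in P(E)$ and $i<j$. The map
\[
k_iu=\theta'_i\otimes\bar u-\theta_i\otimes x_i\bar u
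\]
factors through $(\theta_i,\theta'_i)\colon Y\to\Sigma^{n_i}(H\oplus H)$. The image of the latter map in cohomology lies in $N_{j-1}$, so it kills $h$ and $h'$ in homology. By \eqref{eq-tower}, the classes $u_*h$ and $u_*h'$ therefore lift to $H_{n_j}(E_{j-1})$. The map $q_j$ sends these lifts to $(\bar u,0)$ and $(0,\bar u)$, which proves the claim.

Now view $K_j$ as a natural homomorphism $H_{n_j}(E_{j-1})\to W_j(E)$. By the claim, \eqref{eq-condition} holds exactly when $K_j$ vanishes on $\ker q_j$ and the induced map $V(E)\oplus V(E)\to W_j(E)$ is bijective on the second summand. These conditions are definable by Lemma~\ref{lem-ambient} and Recollection~\ref{rec-restriction}. The induced map is $(-a_jx_j,a_j)$, so $a_j$ and $x_j$ are unique and natural.

The intersection $\bigcap_j\D_j$ is thus definable, and the $x_j$ make $V$ into an $R_\infty$-module on it. Each $E(M)$ satisfies \eqref{eq-condition} with the given action of $x_j$ on $M$. Conversely, if $E$ lies in every $\D_j$, then passing to homotopy limits in \eqref{eq-tower} gives $E\simeq E(V(E))$. So the intersection is $\D_\infty$.
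\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-universal}]
Write $R=R_\infty/\mathfrak a$, and let $\D$ consist of those $E\in\D_\infty$ with $\mathfrak aV(E)=0$. This category is definable by Recollection~\ref{rec-restriction}.

(1) If $E\in\D$ is nonzero, then $V(E)\ne0$, so $E_0$ has $Y$ as a summand. Since $b\ge d(F)$, we get $F(E)\cong F(E_0)\ne0$.

(2) We already know that $V$ is coherent and essentially surjective. Let $g\colon M\to M'$ be $R$-linear, and let $X$ and $X'$ be the coproducts used to define $E(M)$ and $E(M')$. Lift $g$ to a map $P(X)\to P(X')$ of free $\Lambda$-modules. By \eqref{eq-free}, the lift comes from a map $\alpha\colon X\to X'$. Naturality of $\tilde\theta_j$ and $\tilde\theta'_j$ gives $k_j\alpha=gk_j$ for all $j$. Hence $\alpha$ lifts to a map $E(M)\to E(M')$, and this map induces $g$. So $V$ is full.

Suppose that $V(f)$ is bijective. Then $P(f)$ is a map of free modules which is bijective modulo the nilpotent ideal $J$, so it is bijective. Thus $\tau_{\le b}f$ is an equivalence. Each $W_j(f)$ is bijective too, since $a_j\colon V\to W_j$ is a natural isomorphism. So $f$ is an equivalence.

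(3) The functor $V$ preserves products and coproducts. By Recollection~\ref{rec-pinj}(1), it therefore preserves pure-injectivity. Conversely, let $V(E)$ be pure-injective and let $I$ be a set. Choose an extension $V(E)^I\to V(E)$ of the summation map and lift it to $s\colon E^I\to E$. The restriction $s_i$ of $s$ to the $i$th factor induces the identity of $V(E)$, so it is invertible by (2). Then $s\circ\prod_is_i^{-1}$ extends the summation map of $E$.

(4) By (2), the map $\End(E)\to\End_R(V(E))$ is surjective and reflects units. So one of these rings is local if and only if the other is. Together with (2) and (3), this shows that $V$ induces a bijection $\D\cap\Zg(\Sp)\to\Zg(R)$.

If $L$ is a finitely presented $R$-module, then $\Hom_R(L,V(-))$ is the kernel of a natural map between finite powers of $V$. It follows that $G\circ V$ is coherent on $\D$ for each coherent functor $G$ on $\Mod R$. Hence our bijection is continuous.

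To see that it is closed, let $\D'\subseteq\D$ be definable. Let $E\in\D\cap\Zg(\Sp)$ be such that $V(E)$ lies in the closure of $V(\D'\cap\Zg(\Sp))$. By Recollection~\ref{rec-modules}, $V(E)$ is a summand of a reduced product of modules $V(Z_i)$ with $Z_i\in\D'$. The corresponding reduced product of the functors $\hat Z_i$ is cohomological, so it equals $\hat Z$ for some spectrum $Z$. Coherent functors commute with this construction. Therefore $Z\in\D'$, and $V(Z)$ is the reduced product of the $V(Z_i)$. By (2), $E$ is a summand of $Z$, and so $E\in\D'$.
\end{proof}

\section{Applications}

We end with consequences for the decomposition theory of spectra, for their model theory, and for the generating hypothesis.

\subsection{Superdecomposable spectra}

\begin{corollary}\label{cor-super}
For every nonzero coherent functor $F$ there is a pure-injective spectrum $E$ with $F(E)\ne0$ which has no indecomposable summand.
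\end{corollary}

\begin{proof}
Write $F=F_f$. The map $f$ is nonzero at some prime $p$, so Theorem~\ref{thm-universal} applies by Lemma~\ref{lem-detect}. Take $R=\Fp\langle x,y\rangle$, and let $M$ be the injective envelope of $R$. A nonzero summand of $M$ contains some nonzero $r\in R$, and hence contains $Rxr\oplus Ryr$. Indecomposable injective modules are uniform, so $M$ has no indecomposable summand.

Choose $E\in\D$ with $V(E)\cong M$. Then $E$ is pure-injective and $F(E)\ne0$. By Theorem~\ref{thm-universal}(4), an indecomposable summand of $E$ would give one of $M$.
\end{proof}

\subsection{Undecidability}

\begin{recollection}
The language of spectra has a sort for each finite spectrum and a function symbol for each map of finite spectra, together with the group operations \cite{GP05}. A spectrum $E$ gives a structure whose sorts are the groups $[A,E]$. The \emph{theory of spectra} is the set of sentences true in all these structures.
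\end{recollection}

The next proof uses the word problem in the way that is standard for modules; compare \cite{Bau75}.

\begin{corollary}\label{cor-undecidable}
The theory of spectra is undecidable. This already holds for the sentences in a suitable finite sublanguage.
\end{corollary}

\begin{proof}
By the Novikov--Boone theorem \cite[Chapter 12]{Rot95}, there is a finitely presented group $\Gamma$ with unsolvable word problem. Fix a finite monoid presentation of $\Gamma$ with generators $g_1,\dots,g_r$. Apply Theorem~\ref{thm-universal} to $F=\pi_0$ and $R=\Fp[\Gamma]$.

On $\D$ we have $V\cong[A,-]/F_f$ for a map $f\colon A\to B$ of finite spectra. The pairs $(u,v)$ whose classes in $V$ satisfy $g_i\bar u=\bar v$ form a coherent subfunctor of $[A\oplus A,-]|_{\D}$. By Recollection~\ref{rec-restriction}(3), it is the restriction of some $F_{f_i}$.

Work in the finite sublanguage given by $f$ and the components of the $f_i$. It has a sentence $\sigma$ which says that the relations $F_{f_i}(E)$ induce endomorphisms of $[A,E]/F_f(E)$ satisfying the defining relations of $\Gamma$. For a word $w$ in the generators, let $\sigma_w$ say that if $\sigma$ holds, then $w$ acts as the identity. This sentence can be computed from $w$. If $w=1$ in $\Gamma$, then $\sigma_w$ holds in every spectrum. Otherwise it fails in any $E\in\D$ with $V(E)\cong R$. A decision procedure for these sentences would thus solve the word problem.
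\end{proof}

\subsection{The generating hypothesis}

\begin{remark}\label{rem-dense}
Let $E\in\Zg_p$. By Lemma~\ref{lem-detect} and Corollary~\ref{cor-common-point}, the set $(F_f)$ meets $\Zg_p$ exactly when $f$ is nonzero at $p$. So the suspensions of $E$ are dense in $\Zg_p$ if and only if $E^*$ is faithful on finite $p$-local spectra. By duality, this is equivalent to faithfulness of $E_*$. For $E=S^\wedge_p$ it is the generating hypothesis at $p$, since $\pi_*(A\wedge S^\wedge_p)=\pi_*A\otimes\Z_p$ for finite $A$.

Theorem~\ref{thm-components} thus gives a dichotomy: the suspensions of $S^\wedge_p$ are either dense or nowhere dense in $\Zg_p$.
\end{remark}

\begin{theorem}\label{thm-faithful}
Let $Y_0$ be a short spectrum with $Y_0=\tau_{\le N}Y_0$, for example $\tau_{\le N}S^\wedge_p$. There is a point $E\in\Zg_p$, with homotopy groups finitely generated over $\Z_p$, such that $\tau_{\le N}E\simeq Y_0$ and $E_*$ is faithful on finite $p$-local spectra.
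\end{theorem}

\begin{proof}
Up to isomorphism, there are countably many maps of finite spectra. So we can list the coherent functors which are nonzero on some $p$-local spectrum as $F_1,F_2,\dots$. By Lemma~\ref{lem-detect}, choose short spectra $Z_j$ with $F_j(Z_j)\ne0$.

Put $b_0=N$, and suppose that we have a short spectrum $Y_{j-1}$ with no homotopy above degree $b_{j-1}$. Choose $c_j$ so that the homotopy of $\Sigma^{c_j}Z_j$ lies above degree $b_{j-1}$. Proposition~\ref{prop-indecomposable} gives an integer $b_j>\max\{b_{j-1},c_j+d(F_j)\}$ and a short spectrum $Y_j$, with local endomorphism ring and no homotopy above degree $b_j$, such that
\[
\tau_{\le b_j-1}Y_j\simeq Y_{j-1}\oplus\Sigma^{c_j}Z_j.
\]
In particular $\tau_{\le b_{j-1}}Y_j\simeq Y_{j-1}$. Let $E$ be the homotopy limit of the $Y_j$. Then $\tau_{\le b_j}E\simeq Y_j$ for all $j$, and $E$ is pure-injective by Lemma~\ref{lem-compact}.

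Let $\varphi\in\End(E)$. For each $j\ge1$, one of $\varphi$ and $1-\varphi$ induces an equivalence on $Y_j$. One of the two does so for infinitely many $j$, and is therefore an equivalence. So $\End(E)$ is local, and $E\in\Zg_p$.

Finally, Lemma~\ref{lem-truncation} gives
\[
F_j(\Sigma^{-c_j}E)\cong F_j(\Sigma^{-c_j}Y_{j-1})\oplus F_j(Z_j)\ne0
\]
for every $j$. Hence the suspensions of $E$ are dense in $\Zg_p$, and Remark~\ref{rem-dense} completes the proof.
\end{proof}

\end{document}
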